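\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[A short proof of localisation in the Weibull PAM]{A short proof of complete localisation in the parabolic Anderson model with Weibull potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sidorova and Twarowski proved that the solution of the parabolic Anderson model on $\Z^d$, with independent Weibull potential of parameter $0<\gamma<2$, concentrates with high probability on the one site that maximises an explicit penalised potential. We give a short, self-contained proof of this theorem. The mass outside that site is bounded by testing the equation against a single explicit weight, so no path expansion or spectral theory is needed. The extreme value computation used in the proof also recovers their scaling limit and ageing theorems.
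\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Parabolic Anderson model}

Let $\{\xi(z)\colon z\in\Z^d\}$, $d\ge1$, be independent random variables with the \emph{Weibull distribution} of parameter $\gamma>0$,
\[
\Prob\{\xi(z)>x\}=e^{-x^\gamma},\qquad x\ge0.
\]
The \emph{parabolic Anderson model} with potential $\xi$ is the equation
\begin{equation}\label{pam}
\partial_tu(t,z)=\Delta u(t,z)+\xi(z)u(t,z),\qquad u(0,z)=\one_{\{0\}}(z),
\end{equation}
for $t>0$ and $z\in\Z^d$. Here $\Delta=A-2d$, where $(Af)(z)=\sum_{y\sim z}f(y)$ is the sum over nearest neighbours. We write $|\cdot|$ for the $\ell^1$-norm.

The only result on the model that we quote is due to G\"artner and Molchanov \cite[Theorem~2.1]{GM90}. For this potential it says that, almost surely, \eqref{pam} has a unique nonnegative solution, namely
\begin{equation}\label{fk}
u(t,z)=\E_0\Big[\exp\Big\{\int_0^t\xi(X_s)\,ds\Big\}\one\{X_t=z\}\Big],
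\end{equation}
where $(X_s)$ is the random walk with generator $\Delta$ started at the origin. We denote the total mass by $U(t)=\sum_z u(t,z)$.

\subsection{Intermittency and localisation}

For large $t$, most of the mass $U(t)$ is carried by a few distant islands on which the potential is unusually high. This effect is known as \emph{intermittency}; see \cite{GKM07} for a geometric description and \cite{K16} for a survey. If one site carries almost all of the mass, one speaks of \emph{complete localisation}. K\"onig, Lacoin, M\"orters and Sidorova \cite{KLMS09} established this for Pareto potentials. For Weibull potentials with $\gamma\le1$, the growth of $U(t)$ was determined in \cite{HMS08}, and Lacoin and M\"orters \cite{LM12} confined the mass to one island in the exponential case.

Sidorova and Twarowski \cite{ST14} then proved complete localisation for all $0<\gamma<2$. They expand \eqref{fk} over lattice paths, discard three families of paths, and control the remaining ones by the principal eigenfunction of $\Delta+\xi$ in a random ball, using a theorem from \cite{GKM07}. Fiodorov and Muirhead \cite{FM14} treated all $\gamma>0$ through the spectral decomposition of the solution. Muirhead and Pymar \cite{MP16} developed a probabilistic version of the cluster expansions involved, which leads to a further proof in \cite{M16}. Path expansions and eigenfunction estimates also underlie the work \cite{BKS18} on doubly-exponential tails.

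In this paper we show that the theorem of \cite{ST14} can be proved without either tool. For $t>e$, let
\[
\theta_t=\frac{\log\log t}{\gamma t}\qquad\text{and}\qquad
\Psi_t(z)=\xi(z)-\theta_t|z|,
\]
and let $Z_t$ be the maximiser of $\Psi_t$ over $\Z^d$. Its existence is checked in Section~\ref{s_scales}.

\begin{theorem}[Complete localisation]\label{t_loc}
If $0<\gamma<2$, then $u(t,Z_t)/U(t)\to1$ in probability as $t\to\infty$.
\end{theorem}

\begin{remark}
This is Theorem~1.1 of \cite{ST14}, with the same site and the same range of $\gamma$. The two theorems below are their Theorems~1.2 and~1.3. What is new here is the proof, and chiefly the deterministic estimate of Section~\ref{s_neg}. We do not reprove the results of \cite{FM14} for $\gamma\ge2$; see Remark~\ref{r_gamma}.
\end{remark}

\begin{theorem}[Scaling limit for the localisation site]\label{t_site}
Let $\gamma>0$ and $r_t=t(\log t)^{1/\gamma-1}/\log\log t$. As $t\to\infty$, the vector $Z_t/r_t$ converges in law to the distribution on $\R^d$ with density
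\[
2^{-d}d^{\,d(1-1/\gamma)}\exp\{-d^{\,1-1/\gamma}|x|\}.
\]
\end{theorem}

\subsection{Ageing}

A system \emph{ages} if the time it spends in its current state grows with the time already elapsed. For the localisation site this was first shown in \cite{MOS11}, in the Pareto case. The relevant waiting time is $T_t=\inf\{s>0\colon Z_{t+s}\ne Z_t\}$.

\begin{theorem}[Ageing]\label{t_age}
Let $\gamma>0$. As $t\to\infty$, the ratio $T_t/t$ converges in law to a random variable $\Theta$ with a continuous distribution on $(0,\infty)$.
\end{theorem}

\subsection{Outline of the proofs}

Fix $t$ and write $Z=Z_t$. The potential at $Z$ is of order $(\log t)^{1/\gamma}$, and we let $K$ be a small constant multiple of this quantity. The solution can reach $Z$ by paying a factor $K$ per step and then grow there at rate $\xi(Z)$. This suggests the functional $\Phi(x)=\xi(x)-\kappa|x|$ with $\kappa=t^{-1}\log K\sim\theta_t$. We show that $Z$ also maximises $\Phi$, with a margin $2g$ of order $(\log t)^{1/\gamma-1}$.

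To bound the mass outside $Z$, we look for a function $w$ that vanishes at $Z$ and satisfies
\[
\partial_sw\ge Aw+\xi w\qquad\text{on }[0,t]\times(\Z^d\setminus\{Z\}).
\]
A first guess is $\exp\{s(\Phi(Z)-g+\kappa|x|)\}$. It changes by a factor of at most $K$ along an edge, so it works wherever $\Phi$ is below its maximum by a suitable multiple of $K$. The exceptional \emph{high sites} are few and isolated. At each of them we make the exponent locally constant and multiply the weight by $K$. There we then have $Aw=(2d/K)w$, and the margin absorbs this term because $1/K=o(g)$ for $\gamma<2$. Finally we lower the weight at the neighbours of $Z$, which makes the mass leaking out of $Z$ small. Pairing $w$ with the solution and differentiating once gives the theorem.

Several ingredients have precedents. Exponential weights built from a degenerate metric go back to Agmon \cite{Ag82}, and exponential weights are the basis of Davies' method for heat kernels \cite{Da87}. Our lower bound uses the travel-and-wait strategy of \cite{HMS08,KLMS09}. Comparing the solution at $Z$ at two different times is an elementary form of the idea behind \cite[Theorem~4.1]{GKM07}. The separation of high sites is standard; see \cite{As16,FM14,KLMS09}. Proposition~\ref{p_max} is a direct version of the point process calculations in \cite{HMS08,KLMS09,ST14}, and the last of these papers also varies the slope of the penalty.

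Section~\ref{s_pre} fixes the scales and counts the high sites. Section~\ref{s_max} describes $Z_t$ and proves Theorem~\ref{t_site}. Section~\ref{s_neg} constructs the weight. Theorem~\ref{t_loc} is proved in Section~\ref{s_loc} and Theorem~\ref{t_age} in Section~\ref{s_age}.

\section{Preliminaries}\label{s_pre}

The parameter $\gamma>0$ is arbitrary everywhere except in Section~\ref{s_loc}.

\subsection{Scales and tails}\label{s_scales}

By the Borel--Cantelli lemma, $\xi(z)=o(|z|)$ almost surely as $|z|\to\infty$. Hence $\Psi_t$ attains its maximum for every $t>e$. For each fixed $t$ the maximiser is almost surely unique, as the $\xi(z)$ are independent and have a density. At exceptional times we break ties lexicographically.

For large $t$, put
\[
a_t=(d\log t)^{1/\gamma},\quad
h_t=\frac1\gamma(d\log t)^{1/\gamma-1},\quad
R_t=\frac{h_t}{\theta_t}=d^{\,1/\gamma-1}r_t,\quad
b_t=(d\log R_t)^{1/\gamma}.
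\]
Since $\log R_t\sim\log t$, we have $b_t\sim a_t$, $h_t=o(b_t)$ and $\gamma h_tb_t^{\gamma-1}\to1$. For $y>-b_t/h_t$,
\begin{equation}\label{tail}
\Prob\{\xi(z)>b_t+h_ty\}=R_t^{-d}e^{-G_t(y)},\qquad\text{where }G_t(y)=(b_t+h_ty)^\gamma-b_t^\gamma.
\end{equation}

\begin{lemma}\label{l_tail}
As $t\to\infty$, $G_t(y)\to y$ and $G_t'(y)\to1$ locally uniformly on $\R$. With $\alpha=\min\{\gamma,1\}$, we have $G_t(y)\ge(y^\alpha-1)/2$ for all $y\ge0$ once $t$ is large.
\end{lemma}

\begin{proof}
We have $G_t(0)=0$ and $G_t'(y)=\gamma h_tb_t^{\gamma-1}(1+h_ty/b_t)^{\gamma-1}$, which gives the limits. For large $t$ it also gives $G_t'(y)\ge\frac12(1+y)^{\alpha-1}$ on $[0,\infty)$, and integrating yields the bound.
\end{proof}

\subsection{High sites}

Define
\[
m_t=\big((d-\tfrac14)\log t\big)^{1/\gamma}\qquad\text{and}\qquad
H_t=\{z\in\Z^d\colon\xi(z)>m_t+|z|/t\}.
\]

\begin{lemma}\label{l_high}
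With probability tending to one, $\#H_t\le\sqrt t$ and any two distinct points of $H_t$ are at distance at least $3$.
\end{lemma}

\begin{proof}
Let $p(z)=\Prob\{z\in H_t\}\le t^{-d+1/4}$. Choose $\eta\in(0,1)$ with $(1-\eta)(d-\frac14)=d-\frac13$. Since $(x+y)^\gamma\ge(1-\eta)x^\gamma+\eta y^\gamma$ for $x,y\ge0$,
\[
\sum_{z}p(z)\le t^{-d+1/3}\sum_{z}e^{-\eta(|z|/t)^\gamma}=O(t^{1/3}).
\]
Markov's inequality gives the first claim. By independence, the expected number of pairs of points of $H_t$ at distance $1$ or $2$ is at most $5^dt^{-d+1/4}\sum_zp(z)=O(t^{-5/12})$. This gives the second claim.
\end{proof}

\section{The maximiser of the penalised potential}\label{s_max}

All the information we need about $Z_t$ comes from one formula. It gives the probability that $Z_t$ still beats every other site, by a prescribed margin, after the slope $\theta_t$ is changed. Put
\[
V_t=\Big(\frac{Z_t}{R_t},\frac{\xi(Z_t)-b_t}{h_t}\Big)
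\qquad\text{and}\qquad
I_{\beta,\eps}(x)=\int_{\R^d}\max\big\{e^{|x|-|x'|},\,e^{\eps+\beta(|x|-|x'|)}\big\}\,dx'.
\]
Note that $I_{1,\eps}(x)=2^de^{\eps+|x|}$ for $\eps\ge0$.

\begin{prop}\label{p_max}
Let $\eps\ge0$, let $\beta_t\to\beta\in(0,\infty)$ be deterministic, and let $B\subset\R^d\times\R$ be a bounded box. Denote by $\mathcal E_t$ the event that $V_t\in B$ and
\begin{equation}\label{margin}
\xi(Z_t)-\beta_t\theta_t|Z_t|>\xi(z)-\beta_t\theta_t|z|+\eps h_t\qquad\text{for all }z\ne Z_t.
\end{equation}
Then
\[
\lim_{t\to\infty}\Prob(\mathcal E_t)=\int_B\exp\{-y-e^{-y}I_{\beta,\eps}(x)\}\,dx\,dy.
\]
\end{prop}

\begin{proof}
Let $L_t=R_t^{-1}\Z^d$. Fix $x\in L_t$ and condition on $\xi(R_tx)=b_t+h_ty$. Since $\theta_tR_t=h_t$, the site $R_tx$ is the unique maximiser of $\Psi_t$ and satisfies \eqref{margin} exactly when, for every other $x'\in L_t$,
\[
\frac{\xi(R_tx')-b_t}{h_t}<\ell_t(x,y,x'):=y+\min\big\{|x'|-|x|,\ \beta_t(|x'|-|x|)-\eps\big\}.
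\]
For $(x,y)\in B$ and large $t$ we have $\ell_t\ge c|x'|-C$, with constants $c,C>0$. In particular \eqref{tail} applies, and by independence
\begin{equation}\label{exact}
\Prob(\mathcal E_t)=R_t^{-d}\sum_{x\in L_t}\int_\R\one_B(x,y)\,G_t'(y)e^{-G_t(y)}
\prod_{x'\in L_t\setminus\{x\}}\Big(1-R_t^{-d}e^{-G_t(\ell_t(x,y,x'))}\Big)\,dy.
\end{equation}
Lemma~\ref{l_tail} shows that $e^{-G_t(\ell_t)}\le C'\exp\{-c'|x'|^\alpha\}$, uniformly in $(x,y)\in B$ and large $t$. So if $x_t\in L_t$, $(x_t,y)\in B$ and $x_t\to x$, then dominated convergence gives
\[
R_t^{-d}\sum_{x'\in L_t\setminus\{x_t\}}e^{-G_t(\ell_t(x_t,y,x'))}\longrightarrow e^{-y}I_{\beta,\eps}(x).
\]
The factors of the product in \eqref{exact} are $1-O(R_t^{-d})$ uniformly, so the product tends to $\exp\{-e^{-y}I_{\beta,\eps}(x)\}$. Now view the outer sum in \eqref{exact} as the integral of a step function of $x$. The integrand is uniformly bounded, has uniformly bounded support and converges almost everywhere, and the claim follows.
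\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_site}]
For $\beta_t=1$ and $\eps=0$, condition \eqref{margin} holds almost surely. Hence $\Prob\{V_t\in B\}\to\int_B\exp\{-y-2^de^{|x|-y}\}\,dx\,dy$ for every bounded box $B$. We have
\begin{equation}\label{gumbel}
\int_\R\exp\{-y-e^{-y}I\}\,dy=\frac1I\qquad\text{for }I>0.
\end{equation}
Thus the limiting density has $x$-marginal $2^{-d}e^{-|x|}$, and its total mass is one. It follows that $V_t$ converges in law, and that $Z_t/R_t$ has limiting density $2^{-d}e^{-|x|}$. Since $R_t=d^{\,1/\gamma-1}r_t$, the theorem follows.
\end{proof}

\section{Negligible mass away from the maximiser}\label{s_neg}

This section is deterministic. We first construct the weight and then use it to bound the mass outside one site. Let $\xi\colon\Z^d\to[0,\infty)$ be a potential for which \eqref{fk} is finite. Fix $t>0$, $K\ge1$, $g\in(0,K]$, a site $Z$ and a finite set $H\subset\Z^d$. Put
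\[
\kappa=\frac{\log K}{t}\qquad\text{and}\qquad\Phi(x)=\xi(x)-\kappa|x|.
\]
Throughout the section we assume that
\begin{itemize}
\item[(a)] distinct points of $H$ are at distance at least $3$;
\item[(b)] $\Phi(x)\le\Phi(Z)-2g$ for all $x\ne Z$, and $\Phi(x)\le\Phi(Z)-5dK$ for all $x\notin H$;
\item[(c)] $2d/K+2\kappa(\#H+2d)\le g$ and $|Z|\le tK$.
\end{itemize}

Condition (b) forces $Z\in H$. Let $N$ be the set of neighbours of $Z$, and let $S=N\cup(H\setminus\{Z\})$. By (a), $N$ is disjoint from $H$ and no two points of $S$ are adjacent.

Give length $0$ to every edge with an endpoint in $S$ and length $1$ to all other edges. Let $\rho(x)$ be the resulting distance from $0$ to $x$. Then $\rho$ changes by at most $1$ along any edge, and it does not change along an edge that meets $S$. A self-avoiding path has at most $2\,\#S$ edges that meet $S$, so
\begin{equation}\label{rho}
|x|-2(\#H+2d)\le\rho(x)\le|x|.
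\end{equation}
For $0\le s\le t$, define the weight
\[
w(s,x)=\phi(s,x)e^{s\mu(x)},\qquad\mu(x)=\Phi(Z)-g+\kappa\rho(x),
\]
where
\[
\phi(s,x)=
\begin{cases}
0,&x=Z,\\
K,&x\in H\setminus\{Z\},\\
K^{-1}+(1-K^{-1})e^{-Ks},&x\in N,\\
1,&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{l_weight}
For all $x\ne Z$ we have $w(0,x)\ge1$ and
\[
\partial_sw(s,x)\ge Aw(s,x)+\xi(x)w(s,x),\qquad0\le s\le t.
\]
\end{lemma}

\begin{proof}
The first claim is immediate. By \eqref{rho} and (c),
\begin{equation}\label{room}
\mu(x)-\xi(x)\ge\Phi(Z)-\Phi(x)-2g+2d/K.
\end{equation}

\emph{Case 1: $x\in H\setminus\{Z\}$.} Every neighbour $y$ of $x$ has $\mu(y)=\mu(x)$ and $\phi(s,y)=1$. So at $x$ we have $Aw=(2d/K)w$ and $\partial_sw=\mu w$. By \eqref{room} and (b), $\mu(x)-\xi(x)\ge2d/K$, as required.

\emph{Case 2: $x\notin H$.} We claim that $w(s,y)\le Kw(s,x)$ for every $y\sim x$. This is trivial if $y=Z$, so suppose $y\neq Z$. If neither $x$ nor $y$ lies in $S$, then $\phi=1$ at both sites and $w(s,y)/w(s,x)\le e^{s\kappa}\le K$. Otherwise exactly one of them lies in $S$. Then $\mu(x)=\mu(y)$, one of the two values of $\phi$ equals $1$, and the other lies in $[K^{-1},K]$. This proves the claim.

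So at $x$ we have $Aw\le2dKw$. Also $\partial_s\phi\ge-K\phi$, whence $\partial_sw\ge(\mu-K)w$. By \eqref{room}, (b) and $g\le K$, we get $\mu(x)-\xi(x)\ge(5d-2)K\ge(2d+1)K$, as required.
\end{proof}

\begin{prop}\label{p_det}
Under conditions {\rm(a)--(c)},
\begin{equation}\label{det}
\frac1{u(t,Z)}\sum_{x\ne Z}u(t,x)\le K\exp\Big\{-tg+\frac{|Z|\,\xi(Z)}K\Big\}+\frac{2d}K\Big(1+\frac1g\Big).
\end{equation}
\end{prop}

\begin{proof}
Let $\Lambda$ be a finite ball centred at the origin and containing $Z$. Define $u_\Lambda$ by \eqref{fk}, with the walk killed when it leaves $\Lambda$. By monotone convergence $u_\Lambda\uparrow u$ as $\Lambda\uparrow\Z^d$, so it is enough to prove \eqref{det} for $v(s,x)=e^{2ds}u_\Lambda(s,x)$. This function is nonnegative, vanishes outside $\Lambda$, and solves the finite linear system
\[
\partial_sv=Av+\xi v\quad\text{on }\Lambda,\qquad v(0,\cdot)=\one_{\{0\}}.
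\]
In particular $\partial_sv(s,Z)\ge\xi(Z)v(s,Z)$, and therefore
\begin{equation}\label{mono}
v(t-s,Z)\le e^{-s\xi(Z)}v(t,Z),\qquad0\le s\le t.
\end{equation}

\emph{Lower bound at $Z$.} Let $n=|Z|$. The matrix of $A+\xi$ on $\Lambda$ has nonnegative entries, and $\Lambda$ contains a path of length $n$ from $0$ to $Z$. So the exponential series gives $v(s,Z)\ge s^n/n!$, and hence $v(n/K,Z)\ge K^{-n}$. Since $n/K\le t$ by (c), inequality \eqref{mono} yields
\begin{equation}\label{lower}
v(t,Z)\ge K^{-n}e^{(t-n/K)\xi(Z)}=\exp\{t\Phi(Z)-|Z|\,\xi(Z)/K\}.
\end{equation}

\emph{Upper bound outside $Z$.} Let $M(s)=\sum_{x\in\Lambda}v(s,x)w(t-s,x)$. Since $A$ is symmetric and $v,w\ge0$,
\[
M'(s)\le\sum_{x\in\Lambda}v(s,x)\,(Aw+\xi w-\partial_sw)(t-s,x)\le v(s,Z)\,Aw(t-s,Z).
\]
The second inequality uses Lemma~\ref{l_weight} and $w(\cdot,Z)=0$. For $y\in N$ we have $\rho(y)=\rho(Z)\le|Z|$, so $\mu(y)\le\xi(Z)-g$ and
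\[
Aw(s,Z)\le2d\,(K^{-1}+e^{-Ks})\,e^{s(\xi(Z)-g)}.
\]
Moreover, $M(t)\ge\sum_{x\ne Z}v(t,x)$ and $M(0)=w(t,0)\le Ke^{t(\Phi(Z)-g)}$. Integrating and using \eqref{mono}, we find
\begin{align*}
\sum_{x\ne Z}v(t,x)&\le M(0)+\int_0^tv(t-s,Z)\,Aw(s,Z)\,ds\\
&\le Ke^{t(\Phi(Z)-g)}+2d\,v(t,Z)\int_0^\infty(K^{-1}+e^{-Ks})e^{-gs}\,ds.
\end{align*}
The last integral is at most $1/(Kg)+1/K$. Dividing by $v(t,Z)$ and applying \eqref{lower} to the first term gives \eqref{det}.
\end{proof}

\section{Localisation}\label{s_loc}

It remains to choose the parameters in Proposition~\ref{p_det} and to check its conditions.

\begin{proof}[Proof of Theorem~\ref{t_loc}]
Let $0<\gamma<2$, fix $\eps\in(0,1)$, and take
\[
Z=Z_t,\qquad H=H_t,\qquad K=\frac{a_t-m_t}{6d},\qquad g=\frac{\eps h_t}2.
\]
Then $K$ is a positive constant multiple of $(\log t)^{1/\gamma}$, so $\beta_t:=\kappa/\theta_t\to1$. Furthermore,
\begin{equation}\label{scales}
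g=o(K),\qquad R_t=\frac{\gamma th_t}{\log\log t}=o(tg),\qquad Kg\asymp(\log t)^{2/\gamma-1}\to\infty.
\end{equation}
Let $\mathcal E_t$ be the event of Proposition~\ref{p_max} with these $\beta_t$ and $\eps$, and with $B=[-1/\eps,1/\eps]^{d+1}$. Let $\mathcal F_t$ be its intersection with the event of Lemma~\ref{l_high}. Then
\begin{equation}\label{prob}
\lim_{t\to\infty}\Prob(\mathcal F_t)=\int_B\exp\{-y-2^de^{\eps+|x|-y}\}\,dx\,dy.
\end{equation}
By monotone convergence and \eqref{gumbel}, the right-hand side tends to $1$ as $\eps\downarrow0$.

The following estimates hold uniformly on $\mathcal F_t$. Since $V_t\in B$, we have $|Z|=O(R_t)$, $\kappa|Z|=O(h_t)$ and $\xi(Z)=b_t+O(h_t)$. Hence both $\xi(Z)$ and $\Phi(Z)$ equal $a_t+o(K)$. For large $t$ we have $K\ge e$ and $g\le K$, and the conditions of Section~\ref{s_neg} hold for the following reasons.
\begin{itemize}
\item[(a)] This is part of the event of Lemma~\ref{l_high}.
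\item[(b)] The first inequality is \eqref{margin}. If $x\notin H$, then $\Phi(x)\le m_t$ because $\kappa\ge1/t$. On the other hand, $\Phi(Z)-5dK=m_t+dK+o(K)\ge m_t$.
\item[(c)] By \eqref{scales}, $1/K=o(g)$ and $|Z|=o(tK)$. Also $\kappa(\#H+2d)=O(t^{-1/2}\log\log t)=o(g)$.
\end{itemize}
Finally, $|Z|\,\xi(Z)/K=O(R_t)=o(tg)$. So Proposition~\ref{p_det} shows that on $\mathcal F_t$, for large $t$,
\[
0\le1-\frac{u(t,Z_t)}{U(t)}\le\frac1{u(t,Z_t)}\sum_{x\ne Z_t}u(t,x)\le Ke^{-tg/2}+\frac{2d}K+\frac{2d}{Kg}.
\]
The right-hand side is deterministic, and it tends to zero by \eqref{scales} and because $tg=t^{1+o(1)}$. Letting $\eps\downarrow0$ in \eqref{prob} completes the proof.
\end{proof}

\begin{remark}\label{r_gamma}
The assumption $\gamma<2$ enters only through $Kg\to\infty$. This says that the extra growth rate that a high site gains from its neighbours, which is of order $1/K$, is small compared with the gap between the two best sites.
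\end{remark}

\section{Ageing}\label{s_age}

As in \cite{MOS11,ST14}, we reduce ageing to a comparison of the maximisers at two times. That comparison is already contained in Proposition~\ref{p_max}.

\begin{proof}[Proof of Theorem~\ref{t_age}]
Fix $\lambda>0$ and let $t'=(1+\lambda)t$. Apply Proposition~\ref{p_max} with $\eps=0$ and $\beta_t=\theta_{t'}/\theta_t\to1/(1+\lambda)$. Up to a null set, \eqref{margin} is then the event $\{Z_{t'}=Z_t\}$. Since $V_t$ converges in law, we may let $B$ increase to $\R^d\times\R$. By \eqref{gumbel},
\[
\lim_{t\to\infty}\Prob\{Z_{t'}=Z_t\}=q(\lambda):=\int_{\R^d}\frac{dx}{I_{1/(1+\lambda),0}(x)}.
\]
The function $I_{\beta,0}(x)$ is continuous in $\beta\in(0,1]$, and it is at least $\max\{2^de^{|x|},(2/\beta)^d\}$. By dominated convergence, $q$ is continuous on $[0,\infty)$, with $q(0)=1$ and $q(\lambda)\to0$ as $\lambda\to\infty$.

The map $s\mapsto\theta_s$ decreases on $[e^e,\infty)$. So for $t\ge e^e$ and $s\in[t,t']$, the function $\Psi_s$ is a convex combination of $\Psi_t$ and $\Psi_{t'}$. A site that is the unique maximiser of both $\Psi_t$ and $\Psi_{t'}$ is therefore the unique maximiser of $\Psi_s$. Consequently
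\[
\Prob\{T_t>\lambda t\}\le\Prob\{Z_{t'}=Z_t\}\le\Prob\{T_t\ge\lambda t\}.
\]
As $q$ is continuous, it follows that $\Prob\{T_t/t>\lambda\}\to q(\lambda)$ for every $\lambda>0$. Thus $q$ is nonincreasing, and it is the tail of the required random variable $\Theta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag82}
S.~Agmon (1982). \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}. Mathematical Notes \textbf{29}. Princeton Univ. Press.

\bibitem{As16}
A.~Astrauskas (2016). From extreme values of i.i.d.\ random fields to extreme eigenvalues of finite-volume Anderson Hamiltonian. \emph{Probab. Surv.} \textbf{13} 156--244.

\bibitem{BKS18}
M.~Biskup, W.~K\"onig and R.~S. dos Santos (2018). Mass concentration and aging in the parabolic Anderson model with doubly-exponential tails. \emph{Probab. Theory Related Fields} \textbf{171} 251--331.

\bibitem{Da87}
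E.~B. Davies (1987). Explicit constants for Gaussian upper bounds on heat kernels. \emph{Amer. J. Math.} \textbf{109} 319--333.

\bibitem{FM14}
A.~Fiodorov and S.~Muirhead (2014). Complete localisation and exponential shape of the parabolic Anderson model with Weibull potential field. \emph{Electron. J. Probab.} \textbf{19} no.~58, 1--27. Corrected version: arXiv:1311.7634.

\bibitem{GKM07}
J.~G\"artner, W.~K\"onig and S.~Molchanov (2007). Geometric characterization of intermittency in the parabolic Anderson model. \emph{Ann. Probab.} \textbf{35} 439--499.

\bibitem{GM90}
J.~G\"artner and S.~A. Molchanov (1990). Parabolic problems for the Anderson model. I. Intermittency and related topics. \emph{Comm. Math. Phys.} \textbf{132} 613--655.

\bibitem{HMS08}
R.~van der Hofstad, P.~M\"orters and N.~Sidorova (2008). Weak and almost sure limits for the parabolic Anderson model with heavy tailed potentials. \emph{Ann. Appl. Probab.} \textbf{18} 2450--2494.

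\bibitem{K16}
W.~K\"onig (2016). \emph{The Parabolic Anderson Model: Random Walk in Random Potential}. Birkh\"auser.

\bibitem{KLMS09}
W.~K\"onig, H.~Lacoin, P.~M\"orters and N.~Sidorova (2009). A two cities theorem for the parabolic Anderson model. \emph{Ann. Probab.} \textbf{37} 347--392.

\bibitem{LM12}
H.~Lacoin and P.~M\"orters (2012). A scaling limit theorem for the parabolic Anderson model with exponential potential. In \emph{Probability in Complex Physical Systems}. Springer Proc. Math. \textbf{11} 247--271.

\bibitem{MOS11}
P.~M\"orters, M.~Ortgiese and N.~Sidorova (2011). Ageing in the parabolic Anderson model. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{47} 969--1000.

\bibitem{M16}
S.~Muirhead (2016). \emph{Intermittency and Localisation Phenomena in the Parabolic Anderson and Bouchaud Trap Models}. Ph.D. thesis, University College London.

\bibitem{MP16}
S.~Muirhead and R.~Pymar (2016). Localisation in the Bouchaud--Anderson model. \emph{Stochastic Process. Appl.} \textbf{126} 3402--3462. Revised version: arXiv:1411.4032.

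\bibitem{ST14}
N.~Sidorova and A.~Twarowski (2014). Localisation and ageing in the parabolic Anderson model with Weibull potential. \emph{Ann. Probab.} \textbf{42} 1666--1698.

\end{thebibliography}

\end{document}
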